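\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Consequence}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title{Necessary and sufficient conditions for short-range potentials to converge to a contact interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
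\maketitle

\begin{abstract}
We determine when $-\Delta+V_\ell$, with potentials of vanishing range $\ell$ in three dimensions, converges to a point interaction in norm resolvent sense. This happens if and only if the scattering lengths converge in $\R\cup\{\infty\}$ and no state of bounded energy is trapped within the range. Hard cores and any number of bound states are allowed. Trapping is excluded by a Birman--Schwinger gap much larger than $\ell^2$ at two energies. For large classes of potentials with a repulsive core and an attractive tail, it is excluded by the mere absence of deep bound states, with an error $O(\ell^{1/2})$ that is uniform in the core. Both exponents are optimal.
\end{abstract}

\section{Introduction}

In the theory of cold gases one routinely replaces an interaction of small range by the point interaction with the same scattering length, an idea that goes back to Bethe and Peierls \cite{BP}. Interatomic potentials, however, have a core which is not integrable, they may bind many states, and the case of infinite scattering length is of particular interest. One would like to know exactly when the replacement is justified.

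The classical answer \cite[Theorem I.1.2.5]{AGHH} concerns one integrable profile, rescaled as $\lambda(\ell)\ell^{-2}V(x/\ell)$. Br\"aunlich, Hainzl and Seiringer \cite{BHS}, motivated by BCS theory \cite{BHS2}, proved norm resolvent convergence for families $V_\ell$ with a stronger repulsive core. They assume that $V_\ell$ is bounded in $L^1$, that $V_\ell$ and its attractive part are both close to a simple zero-energy resonance, that certain moments of $V_\ell$ are controlled by the distance to this resonance, and that the limiting scattering length is finite. They expect the last restriction to be unnecessary. Later work treats wave operators \cite{GY} and bounded domains \cite{NS} for rescaled profiles, and approximation by small cavities \cite{Bo}. We are not aware of a necessary and sufficient condition for general families.

The present paper gives such a condition. Convergence of the scattering lengths is necessary, and the only further obstruction is a state of bounded energy concentrated within the range of the potential (Theorem~\ref{thm:iff}). We then give two ways of ruling out such states. The first is a spectral gap condition (Theorem~\ref{thm:gap}). It contains the theorem of \cite{BHS}, and it is also necessary if the depth of the potential is $O(\ell^{-2})$. The second uses only the shape of the potential and a lower bound on the Hamiltonian (Theorem~\ref{thm:core}). All three results include hard cores and infinite scattering length.

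That a small range need not suffice is known in physics, where one also requires a small effective range, see \cite{Ca}. The mathematical difficulty is to find estimates that do not depend on the potential inside its range. We therefore do not expand the Birman--Schwinger operator as in \cite{AGHH,BHS}. Instead we compare an arbitrary solution with the zero-energy solution by a Green identity, as in the theory of self-adjoint extensions, and obtain an approximate Bethe--Peierls boundary condition. The other tools are standard cutoff, Caccioppoli and Harnack estimates.

\section{Main Results}\label{sec:results}

By a \emph{potential} we mean a measurable function $V=V^+-V^-:\R^3\to(-\infty,\infty]$ which is integrable outside some ball and whose negative part $V^-$ is in $L^{3/2}$. We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$, and $B_r=\{|x|<r\}$. Let $\dot H^1=\{v\in L^6:\nabla v\in L^2\}$ and
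\[
\cE=\{c+v:c\in\mathbb C,\ v\in\dot H^1\},\qquad \cQ=\Big\{u\in\cE:\int|V||u|^2<\infty\Big\},
\]
where $\cE$ has the norm $|c|+\|\nabla v\|$. The wave number always satisfies $k=0$ or $\Im k>0$. Put $\cE_0=\dot H^1$, $\cE_k=H^1$ for $k\ne0$, and $Q_k=\cE_k\cap\cQ$. We use the \emph{bilinear} forms
\[
h_k(u,\phi)=\int(\nabla u\cdot\nabla\phi-k^2u\phi),\qquad q_k(u,\phi)=h_k(u,\phi)+\int Vu\phi .
\]
The operator $H_V=-\Delta+V$ is defined by its form on $H^1\cap\cQ$, and acts in the $L^2$-closure of this space. We extend $R_V(k)=(H_V-k^2)^{-1}$ by zero to all of $L^2$. Thus $u=R_V(k)f$ is the element of $Q_k$ with $q_k(u,\phi)=\int f\phi$ for all $\phi\in Q_k$.

For $\kappa\ge0$ equip $Q_{i\kappa}$ with the norm $\|u\|_\kappa^2=\int(|\nabla u|^2+(\kappa^2+V^+)|u|^2)$. The map $J:Q_{i\kappa}\to L^2$, $Ju=(V^-)^{1/2}u$, is compact. We define the Birman--Schwinger operator and its \emph{gap} by
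\[
K_\kappa=JJ^*=(V^-)^{1/2}\frac1{-\Delta+V^++\kappa^2}(V^-)^{1/2},\qquad
\gamma_\kappa(V)=\dist(1,\spec K_\kappa)\in[0,1].
\]
If $\gamma_0(V)>0$, there is a unique $\psi\in\cQ$ with $\psi-1\in\dot H^1$ and $q_0(\psi,\cdot)=0$ on $Q_0$ (see Lemma~\ref{lem:pairs}). The scattering length is
\[
a(V)=\frac1{4\pi}\int(|\nabla\psi|^2+V\psi^2).
\]
If $\gamma_0(V)=0$ we set $a(V)=\infty$. For $V\in L^1\cap L^{3/2}$ one has $4\pi a(V)=\int V\psi$, and this is the definition in \cite{HS,BHS}.

Let $g_k(x)=\ee^{ik|x|}/(4\pi|x|)$ and $G_kf=g_k*f$. The point interaction $H^a$ with scattering length $a=\tan\theta\in\R\cup\{\infty\}$ has the resolvent \cite{AGHH}
\[
R^a(k)f=G_kf-\alpha_k(a)\,g_k\int g_kf,\qquad
\alpha_k(a)=\frac{4\pi}{a^{-1}+ik}=\frac{4\pi\sin\theta}{\cos\theta+ik\sin\theta}.
\]
On $\R\cup\{\infty\}$ we use the metric $d(\tan\theta,\tan\theta')=|\sin(\theta-\theta')|$. If $k^2\notin\R$, the last denominator is bounded away from zero. Hence, with $C$ depending only on $k$,
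\begin{equation}\label{eq:point}
C^{-1}d(a,a')\le\|R^a(k)-R^{a'}(k)\|\le Cd(a,a'),\qquad \|1_{B_r}R^a(k)\|\le Cr^{1/2}.
\end{equation}

The range of a potential is quantified as follows.

\begin{assumption}
Let $0<\ell\le1/4$ and $M\ge0$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\int_{|x|>\ell}|V(x)|\min\{|x|,1\}\,dx\le\ell^2$.
\item\label{S2} $\int V^-|u|^2\le\frac12\|\nabla u\|^2$ for all $u\in H^1$ that vanish on $B_\ell$.
\item\label{S3} $\int V^-|u|^2\le\frac12\|\nabla u\|^2+M\ell^{-2}\|u\|_{B_\ell}^2$ for all $u\in H^1$.
\end{enumerate}
\end{assumption}

A family $(V_\ell)$ satisfies one of these conditions if each $V_\ell$ does, with its own $\ell$ and a common $M$. The parameter $\ell$ may also run through a sequence.

\begin{remark}
Conditions \ref{S1} and \ref{S2} say nothing about $V$ in $B_\ell$. If $V_n\to0$ in $L^1$ and $V_n^-\to0$ in $L^{3/2}$ outside every ball $B_r$, they hold for suitable $\ell_n\to0$. Condition \ref{S3} implies \ref{S2}, and says in addition that the depth of the potential is $O(\ell^{-2})$. It will be needed only for converse statements.
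\end{remark}

Trapping is measured by
\[
\tau_\ell(V)=\sup\big\{\|u\|_{B_{4\ell}}:u\in D(H_V),\ \|u\|^2+\|H_Vu\|^2\le1\big\}.
\]
We write $H_{V_\ell}\to H^a$ if $\|R_{V_\ell}(k)-R^a(k)\|\to0$ for one $k$ with $k^2\notin\R$. By the resolvent identity this then holds for all $\Im k>0$, $k\ne i/a$. In the statements of the theorems and their consequences, $k$ is fixed with $k^2\notin\R$.

\begin{theorem}\label{thm:iff}
There is a constant $C$, depending only on $k$, such that for all $V$ satisfying \ref{S1}, \ref{S2} and all $a\in\R\cup\{\infty\}$
\begin{equation}\label{eq:two-sided}
\frac{\tau_\ell(V)+d(a(V),a)}C-\ell^{1/2}\le\|R_V(k)-R^a(k)\|\le C\big(\tau_\ell(V)+d(a(V),a)+\ell\big).
\end{equation}
In particular, for a family satisfying \ref{S1} and \ref{S2},
\[
H_{V_\ell}\to H^a\quad\Longleftrightarrow\quad a(V_\ell)\to a\ \text{ and }\ \tau_\ell(V_\ell)\to0 .
\]
\end{theorem}

\begin{theorem}\label{thm:gap}
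{\rm(i)} Let $\kappa_1,\kappa_2\ge0$ be distinct. For all $V$ satisfying \ref{S1},
\begin{equation}\label{eq:gap}
\|R_V(k)-R^{a(V)}(k)\|\le C\min\bigg\{\frac{\ell^{3/2}}{\gamma_{\kappa_1}(V)},\ \frac{\ell}{\sqrt{\min_j\gamma_{\kappa_j}(V)}}\bigg\},
\end{equation}
where $C$ depends only on $k,\kappa_1,\kappa_2$.

{\rm(ii)} For a family satisfying \ref{S1} and \ref{S3}, one has $H_{V_\ell}\to H^a$ if and only if $a(V_\ell)\to a$ and $\gamma_\kappa(V_\ell)/\ell^2\to\infty$ for two values of $\kappa\ge0$. The latter then holds for every $\kappa\ge0$ with $\kappa\ne1/a$.
\end{theorem}

\begin{theorem}\label{thm:core}
For every $M\ge0$ there is a $\nu>0$ with the following property. Let $V$ satisfy \ref{S1}, \ref{S2}, $H_V\ge-\nu\ell^{-2}$, and one of the conditions
\begin{enumerate}[label={\rm(\alph*)}]
\item $-\Delta-V^-\ge-\nu\ell^{-2}$;
\item $V$ is radial, and for some $r_0\ge0$ one has $V\ge0$ in $B_{r_0}$ and $V\le0$ outside;
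\item for some non-empty compact convex set $D\subset\overline{B_\ell}$ one has $V\ge0$ in $D$ and $|V(x)|\le M\ell(\ell+|x|)^{-3}$ outside.
\end{enumerate}
Then, with $C$ depending only on $k$ and $M$,
\begin{equation}\label{eq:core}
\|R_V(k)-R^{a(V)}(k)\|\le C\ell^{1/2}.
\end{equation}
For a family of such potentials, $H_{V_\ell}\to H^a$ if and only if $a(V_\ell)\to a\in\R\cup\{\infty\}$.
\end{theorem}

\begin{remark}
In cases (a) and (b) one can take $M=0$, so $\nu$ is universal. Case (a) applies to every family satisfying \ref{S1}, \ref{S3} and $V_\ell^-\le(1+t_\ell)(-\Delta)$ with $0\le t_\ell\to0$. Indeed, a convex combination with \ref{S3} gives $-\Delta-V_\ell^-\ge-2t_\ell M\ell^{-2}$. For such families, the single condition $\liminf e_\ell^-\ge0$ (in the notation of \cite{BHS}) thus replaces (A1)--(A4) of \cite{BHS}, and $a=\infty$ is allowed, as expected there.
\end{remark}

\begin{remark}
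Some condition on the shape is needed in Theorem~\ref{thm:core}. Let $V=1-(2\pi/\ell)^2$ in $B_{\ell/2}$, $V=\infty$ in $B_\ell\setminus B_{\ell/2}$, and $V=0$ elsewhere. Then $H_V\ge0$ and $a(V)=\ell$, but there is an eigenfunction of energy $1$ supported in $B_\ell$. Nor can \ref{S2} be dropped from Theorem~\ref{thm:iff}: the usual approximations of a point interaction at $x_0\neq0$ tend to zero in $L^1$, and so satisfy \ref{S1}.
\end{remark}

\begin{remark}
Let $W$ be a potential with $\int_{|x|>1}|W||x|<\infty$ such that $H_W$ has no $L^2$-eigenfunction of energy zero. It may be of Lennard-Jones type, with any number of bound states. If $V_\ell=\lambda_\ell\ell^{-2}W(\cdot/\ell)$ and $\lambda_\ell\to1$, then $H_{V_\ell}\to H^a$ if and only if $a(V_\ell)\to a$. Indeed, \ref{S1} and \ref{S2} hold with $L\ell$ in place of $\ell$, for $L$ large. If $\tau_{L\ell}(V_\ell)\not\to0$, rescaling gives functions with $\|u_\ell\|\le1$, $\|H_{\lambda_\ell W}u_\ell\|\le\ell^2$ and $\|u_\ell\|_{B_{4L}}\ge c>0$. They are bounded in the form norm, and by Rellich's theorem a weak limit is a non-zero element of $\ker H_W$.
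\end{remark}

All three theorems rest on Lemma~\ref{lem:key} below, which requires some notation. Let $\cX=\{\varphi\in\cE:\Delta\varphi\in L^2\}$, with the norm $\|\varphi\|_\cE+\|\Delta\varphi\|$. It is dense in $\cE$. The inequalities of Sobolev and Morrey give
\begin{equation}\label{eq:morrey}
\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^6}\le C\|\varphi\|_\cX,\qquad
|\varphi(x)-\varphi(0)|\le C\min\{|x|,1\}^{1/2}\|\varphi\|_\cX .
\end{equation}
Let $\delta\in\cX^*$ be evaluation at the origin and $\cX_0=\ker\delta$. For a linear functional $\sigma\in\cE^*$, let $G_k\sigma\in\cE_k$ be the solution of $h_k(G_k\sigma,\cdot)=\sigma$ on $\cE_k$. For $k\ne0$ and any $m\in\mathbb C$,
\begin{subequations}
\begin{align}
\|G_k\sigma-mg_k\|&\le C\|\sigma-m\delta\|_{\cX^*},\label{eq:Ga}\\
\|(G_k-G_0)\sigma\|_\cX&\le C\|\sigma\|_{\cX^*},\label{eq:Gb}\\
\big|\big((G_k-G_0)\sigma\big)(0)-\tfrac{ik}{4\pi}m\big|&\le C\|\sigma-m\delta\|_{\cX^*}.\label{eq:Gc}
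\end{align}
\end{subequations}
The first bound follows from $\int(G_k\sigma-mg_k)f=(\sigma-m\delta)(G_kf)$. For the second, note that the Fourier multiplier of $G_k-G_0$ is bounded by $C(|p|^2+|p|^4)^{-1}$, and that the restriction of $\sigma$ to $\dot H^1$ satisfies $\int|\hat\sigma|^2(|p|^2+|p|^4)^{-1}\le C\|\sigma\|_{\cX^*}^2$. The same multiplier bound shows that $g_k-g_0\in\cX$ and $((G_k-G_0)\sigma)(0)=\sigma(g_k-g_0)$. Since $(g_k-g_0)(0)=ik/4\pi$, the third bound follows.

We call $(u,\sigma)\in\cQ\times\cE^*$ a \emph{pair} if
\[
\sigma(\phi)=\int Vu\phi\quad\text{for all }\phi\in\cQ,\qquad\text{and}\qquad \varphi_k:=u+G_k\sigma\in\cX .
\]
By \eqref{eq:Gb}, the second condition does not depend on $k$. One should think of $u$ as a scattering solution with incoming wave $\varphi_k$, and of $\sigma$ as $Vu$, including the surface charge on a hard core. For two pairs, $\sigma'(\varphi_k)=\int Vuu'+h_k(G_k\sigma',G_k\sigma)$. This gives the Green identity
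\begin{equation}\label{eq:green}
\sigma'(\varphi_k)=\sigma(\varphi_k').
\end{equation}
Fix a smooth radial function $\eta$ with $1_{B_1}\le\eta\le1_{B_2}$, and let $\eta_r=\eta(\cdot/r)$.

\begin{lemma}\label{lem:pairs}
Let $V$ be integrable outside $B_r$, and let $\varphi\in\cX$. Via $u=(1-\eta_r)\varphi+y$, the pairs with $\varphi_k=\varphi$ correspond bijectively to the solutions $y\in Q_k$ of
\begin{equation}\label{eq:y}
q_k(y,\phi)=L_\varphi(\phi):=h_k(\eta_r\varphi,\phi)-\int V(1-\eta_r)\varphi\phi\qquad\text{for all }\phi\in Q_k.
\end{equation}
For such a pair and $\varphi'\in\cX$,
\begin{equation}\label{eq:T}
\sigma(\varphi')=h_k(\eta_r\varphi,\eta_r\varphi')+\int V(1-\eta_r)^2\varphi\varphi'-L_{\varphi'}(y).
\end{equation}
\end{lemma}

\begin{proof}
Put $v=\varphi-u=\eta_r\varphi-y$. Equation \eqref{eq:y} says that $h_k(v,\phi)=\int Vu\phi$ on $Q_k$. For a pair we have $v=G_k\sigma$, so this holds, and
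\begin{equation}\label{eq:sigma}
\sigma(\tilde u+\tilde v)=\int Vu\tilde u+h_k(v,\tilde v),\qquad \tilde u\in\cQ,\ \tilde v\in\cE_k .
\end{equation}
The choice $\tilde u=(1-\eta_r)\varphi'$, $\tilde v=\eta_r\varphi'$ gives \eqref{eq:T}.

Conversely, if $y$ solves \eqref{eq:y}, then \eqref{eq:sigma} consistently defines $\sigma$ on $\cQ+\cE_k$. For $\phi\in\cE$ let $\phi^\flat=\ee^{\Delta}\phi$. Then $\|\phi^\flat\|_{L^\infty}+\|\nabla\phi^\flat\|+\|\phi-\phi^\flat\|_{H^1}\le C\|\phi\|_\cE$. Taking $\tilde u=(1-\eta_r)\phi^\flat$ and $\tilde v=\phi-\tilde u$, we see that $\sigma$ is defined and bounded on all of $\cE$. Finally $G_k\sigma=v$, so $\varphi_k=\varphi$.
\end{proof}

Equation \eqref{eq:y} is uniquely solvable if $k^2\notin\R$, or if $k=i\kappa$ and $\gamma_\kappa>0$. If $k=i\kappa$ and $\gamma_\kappa=0$, then $q_k$ has a kernel, so there is a non-zero pair with $\varphi_k=0$. Two cases will be important. If $\varphi_k=G_kf$, then $u\in Q_k$ and $q_k(u,\phi)=\int f\phi$ on $Q_k$. If $\gamma_0>0$ and $\varphi_0=1$, then $u=\psi$, and $\sigma(1)=4\pi a(V)$ by \eqref{eq:sigma}.

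For a pair put $N=\|\varphi_0\|_\cX+\|\sigma\|_{\cX^*}$. Let $\eps(V)\in[0,1]$ be the smallest number such that
\[
|\sigma(w)|\le\eps(V)\,N\,\|w\|_\cX\qquad\text{for all pairs and all }w\in\cX_0 .
\]

\begin{lemma}\label{lem:key}
{\rm(i)} Let $a(V)=\tan\theta$ and $|\cos\theta+ik\sin\theta|\ge c>0$. There are $\eps_0,C>0$, depending only on $k$ and $c$, such that for $\eps(V)\le\eps_0$ every pair satisfies
\begin{equation}\label{eq:BP}
\|\sigma-\alpha_k(a(V))\varphi_k(0)\,\delta\|_{\cX^*}\le C\eps(V)\|\varphi_k\|_\cX .
\end{equation}
{\rm(ii)} If $k^2\notin\R$, then $\|R_V(k)-R^{a(V)}(k)\|\le C\eps(V)$ for every potential, with $C$ depending only on $k$.
\end{lemma}

\begin{proof}
(i) Write $\eps=\eps(V)$ and $m=\sigma(1)$. Since $\varphi-\varphi(0)\in\cX_0$ for $\varphi\in\cX$,
\begin{equation}\label{eq:mono}
\|\sigma-m\delta\|_{\cX^*}\le C\eps N .
\end{equation}
Together with \eqref{eq:Gb}, this gives for small $\eps$
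\begin{equation}\label{eq:N}
N\le C(\|\varphi_0\|_\cX+|m|),\qquad N\le C(\|\varphi_k\|_\cX+|m|).
\end{equation}
There is a pair with $\varphi_0'=\cos\theta$ and $m'=4\pi\sin\theta$. For $\gamma_0>0$ it is a multiple of the pair with $u=\psi$. For $\gamma_0=0$ take a non-zero pair with $\varphi_0'=0$; it has $m'\ne0$ by \eqref{eq:N}, and can be normalized. In both cases $N'\le C$ by \eqref{eq:N}.

Now apply \eqref{eq:green} at zero energy to this pair and an arbitrary one. Using \eqref{eq:mono} and then \eqref{eq:Gc}, we find
\begin{align*}
m\cos\theta=\sigma'(\varphi_0)&=4\pi\sin\theta\,\varphi_0(0)+O(\eps N)\\
&=4\pi\sin\theta\,\varphi_k(0)-ikm\sin\theta+O(\eps N).
\end{align*}
Hence $m=\alpha_k(a(V))\varphi_k(0)+O(\eps N)$. For small $\eps$, \eqref{eq:N} now yields $N\le C\|\varphi_k\|_\cX$, and \eqref{eq:BP} follows from \eqref{eq:mono}.

(ii) Here $c$ depends only on $k$. Both resolvents are bounded by $|\Im k^2|^{-1}$, so we may assume $\eps\le\eps_0$. The pair with $\varphi_k=G_kf$ satisfies $R_V(k)f=u=G_kf-G_k\sigma$. The claim follows from \eqref{eq:BP} and \eqref{eq:Ga}.
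\end{proof}

We close this section with the relation to \cite{BHS} and the optimality of the estimates.

\begin{corollary}\label{cor:BHS}
Let $V_n\in L^1\cap L^{3/2}$, and let $e_n>0$ be the distance from $-1$ to the spectrum of $\sgn(V_n)|V_n|^{1/2}p^{-2}|V_n|^{1/2}$. Suppose that, for some $A\ge1$,
\[
V_n^-\le A(-\Delta),\qquad \|V_n^-\|_{L^1}\le Ae_n,\qquad \int|V_n||x|^2=o(e_n^{3/2}).
\]
Then $\|R_{V_n}(k)-R^{a(V_n)}(k)\|\to0$.
\end{corollary}

The three hypotheses follow from (A2)$'$, (A3) and (A4) of \cite{BHS}, so Theorem~1 of that paper is a special case. Its assumptions of non-degeneracy, of isolation of the other eigenvalues, of $e_\ell^-=O(e_\ell)$ and of bounded $\|V_\ell\|_{L^1}$ are not needed. The proof in \cite{BHS} also yields the rate $|e_\ell|^{1/2}$. From \eqref{eq:gap} one gets the same rate if \ref{S1} holds with a range of order $|e_\ell|$, but only $|e_\ell|^{1/6}$ for the slowest tails allowed there.

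\begin{corollary}\label{cor:sharp}
Let $a\in\R\cup\{\infty\}$, $a\neq0$. There are $\ell_0,C>0$, depending only on $a,k,M$, such that for $\ell\le\ell_0$ and all $V$ satisfying \ref{S1} and \ref{S3}
\[
\frac{\tau_\ell(V)+d(a(V),a)+\ell^{1/2}}C\le\|R_V(k)-R^a(k)\|\le C\big(\tau_\ell(V)+d(a(V),a)\big).
\]
\end{corollary}

This determines the exact order of the error, and shows that the exponent in \eqref{eq:core} cannot be improved. The next result shows that the threshold $\gamma_0\gg\ell^{3/2}$ in \eqref{eq:gap} is optimal, that one value of $\kappa$ is not enough in Theorem~\ref{thm:gap}(ii), and that $\nu$ cannot be arbitrary in Theorem~\ref{thm:core}.

\begin{proposition}\label{prop:example}
There is a family $(V_\ell)$, supported in $\overline{B_\ell}$ and satisfying \ref{S3} and condition {\rm(c)}, such that $a(V_\ell)=O(\ell)$ and $\gamma_0(V_\ell)\ge c\,\ell^{3/2}$ with $c>0$, but no subsequence of $H_{V_\ell}$ converges to any $H^a$.
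\end{proposition}

These three statements are proved in Section~\ref{sec:cor}.

\section{Proof of Theorems~\ref{thm:iff} and \ref{thm:gap}}

We first record the cost of cutting off a function near the origin. Assume \ref{S1}, which implies $\int_{|x|>\ell}|V|\le\ell$, and put
\[
n_r(\varphi)=\|\eta_r\varphi\|_{H^1}+\||V|^{1/2}(1-\eta_r)\varphi\| .
\]
Let $r\in\{\ell,2\ell\}$, and let $\varphi\in\cX$ and $w\in\cX_0$ have norm one. By \eqref{eq:morrey} and H\"older's inequality, $\|w\|_{B_{2r}}\le Cr^2$, $\|\varphi\|_{B_{2r}}\le Cr^{3/2}$, and both gradients are $O(r)$ in $L^2(B_{2r})$. Therefore
\begin{equation}\label{eq:cut}
n_r(\varphi)\le C\ell^{1/2},\qquad n_r(w)\le C\ell,\qquad \|\eta_rw\|_{H^2}\le C .
\end{equation}

Let $k_0=\ee^{i\pi/4}$, so that $k_0^2=i$ and $\tau_\ell(V)=\|1_{B_{4\ell}}R_V(k_0)\|$. The tail of the potential is controlled by a Caccioppoli inequality.

\begin{lemma}\label{lem:cacc}
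Assume \ref{S2} and $r\ge\ell$. Let $f,F\in L^2$, and let $y\in Q_{k_0}$ satisfy $q_{k_0}(y,\phi)=\int(f+F|V|^{1/2})\phi$ for all $\phi\in Q_{k_0}$. Then
\[
\|\nabla y\|_{\{|x|>2r\}}+\||V|^{1/2}y\|_{\{|x|>2r\}}\le C\big(r^{-1}\|y\|_{B_{2r}}+\|y\|+\|f\|+\|F\|\big).
\]
\end{lemma}

\begin{proof}
Let $\zeta=1-\eta_r$ and $S^2=\int(|\nabla(\zeta y)|^2+|V||\zeta y|^2)$. We use \ref{S2}, and then the real part of the equation with $\phi=\zeta^2\bar y$, to get
\[
\tfrac13S^2\le\int\big(|\nabla(\zeta y)|^2+V|\zeta y|^2\big)\le\|y\nabla\zeta\|^2+\|f\|\|y\|+\|F\|S. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:eps}
If $V$ satisfies \ref{S1} and \ref{S2}, then $\eps(V)\le C(\tau_\ell(V)+\ell)$ with a universal $C$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_\ell(V)$ and take a pair with $N\le1$. Put $\varphi=\varphi_{k_0}$, $v=G_{k_0}\sigma$ and $y=\eta\varphi-v$. By \eqref{eq:Ga} and \eqref{eq:Gb}, $\|\varphi\|_\cX+\|y\|\le C$. By \eqref{eq:y} with $r=1$, the function $y$ satisfies the equation of Lemma~\ref{lem:cacc} with
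\[
f=(-\Delta-i)(\eta\varphi),\qquad F=-\sgn(V)|V|^{1/2}(1-\eta)\varphi .
\]
Here $\|f\|\le C$, and $\|F\|\le C\ell$ by \ref{S1}.

Let $f'\in L^2(B_{4\ell})$ have norm one, and let $y'=R_V(k_0)f'$. By the symmetry of $q_{k_0}$,
\[
\int f'y=q_{k_0}(y,y')=\int f'R_V(k_0)f+\int F|V|^{1/2}y' .
\]
The first term is $O(\tau)$. The second is $O(\ell)$, because $F$ vanishes in $B_1$ and Lemma~\ref{lem:cacc} applies to $y'$ with $r=1/2$. Consequently
\[
\|y\|_{B_{4\ell}}+\|v\|_{B_{4\ell}}\le C(\tau+\ell).
\]
Since $u=y+(1-\eta)\varphi$, Lemma~\ref{lem:cacc} with $r=\ell$ now gives $\||V|^{1/2}u\|_{\{|x|>2\ell\}}\le C(\tau+\ell)/\ell$. For $w\in\cX_0$ of norm one, we conclude from \eqref{eq:sigma} and \eqref{eq:cut} that
\[
|\sigma(w)|=\Big|\int v\,(-\Delta-i)(\eta_{2\ell}w)+\int Vu(1-\eta_{2\ell})w\Big|\le C(\tau+\ell). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The upper bound follows from Lemma~\ref{lem:key}(ii), Lemma~\ref{lem:eps} and \eqref{eq:point}. Let $E=\|R_V(k)-R^a(k)\|$. Since $u=R_V(k)(H_V-k^2)u$ on $D(H_V)$, \eqref{eq:point} gives
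\[
\tau_\ell(V)\le C\|1_{B_{4\ell}}R_V(k)\|\le C(E+\ell^{1/2}).
\]
The upper bound with $a(V)$ in place of $a$ then yields
\[
d(a(V),a)\le C\|R^{a(V)}(k)-R^a(k)\|\le C(E+\tau_\ell(V)+\ell)\le C(E+\ell^{1/2}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(i)]
Put $k_j=i\kappa_j$ and $\gamma_j=\gamma_{\kappa_j}(V)$. If $\gamma_j>0$, define $T_j(\varphi,\varphi')=\sigma(\varphi')$, where $(u,\sigma)$ is the pair with $\varphi_{k_j}=\varphi$. By \eqref{eq:green} this is a symmetric bilinear form on $\cX$.

With respect to $\|\cdot\|_{\kappa_j}$, the form $q_{k_j}$ is represented by $1-J^*J$. With respect to the norm $(\|y\|_{\kappa_j}^2+\|Jy\|^2)^{1/2}$, its inverse is therefore bounded by
\[
\sup_{\lambda\in\spec K_{\kappa_j}}\frac{1+\lambda}{|1-\lambda|}\le\frac3{\gamma_j}.
\]
In the corresponding dual norm, $L_\varphi$ with $r=\ell$ is bounded by $Cn_\ell(\varphi)$. Hence \eqref{eq:T} implies
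\begin{equation}\label{eq:Tbound}
|T_j(\varphi,\varphi')|\le C\gamma_j^{-1}n_\ell(\varphi)\,n_\ell(\varphi').
\end{equation}
Every pair satisfies $\|\varphi_{k_j}\|_\cX\le CN$. So \eqref{eq:cut} gives $\eps(V)\le C\ell^{3/2}/\gamma_1$, and Lemma~\ref{lem:key}(ii) gives the first bound in \eqref{eq:gap}.

For the second bound we may assume $\beta:=\ell^2/\min_j\gamma_j\le1$. By \eqref{eq:Tbound} and \eqref{eq:cut},
\begin{equation}\label{eq:Tw}
T_j(w,\varphi)=T_j(w,1)\varphi(0)+O(\beta\|w\|_\cX\|\varphi\|_\cX),\qquad w\in\cX_0,\ \varphi\in\cX .
\end{equation}
Let $x_j$ be the norm of $T_j(\cdot,1)$ on $\cX_0$. Then $\eps(V)\le C(x_j+\beta)$ for both $j$, and it suffices to show that $\min_jx_j\le C\sqrt\beta$.

Take $w_1,w_2\in\cX_0$ of norm one, and let $(u_j,\sigma_j)$ be the pair with incoming wave $w_j$ at $k_j$. By \eqref{eq:Tw}, $\|\sigma_j-m_j\delta\|_{\cX^*}\le C\beta$, where $m_j=T_j(w_j,1)$. The identity \eqref{eq:green} at $k_1$ reads
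\[
\sigma_2(w_1)-\sigma_1(w_2)=\sigma_1\big((G_{k_1}-G_{k_2})\sigma_2\big).
\]
The left side is $O(\beta)$. By \eqref{eq:Gb} and \eqref{eq:Gc}, the right side equals
\[
\frac{\kappa_2-\kappa_1}{4\pi}\,m_1m_2+O\big(\beta(1+|m_1|+|m_2|)\big).
\]
Taking suprema, we obtain $x_1x_2\le C\beta(1+x_1+x_2)$. If $\max_jx_j\le1$ this gives $\min_jx_j^2\le3C\beta$, and otherwise it gives $\min_jx_j\le3C\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(ii)]
Sufficiency follows from (i). Suppose that $H_{V_\ell}\to H^a$, and let $k=i\kappa$ with $\kappa\ge0$, $\kappa\ne1/a$. By Theorem~\ref{thm:iff} and Lemma~\ref{lem:eps}, $a(V_\ell)\to a$ and $\eps(V_\ell)\to0$. Thus \eqref{eq:BP} holds for small $\ell$, with a uniform constant. In particular, only the zero pair has $\varphi_k=0$. So $\gamma_\kappa>0$, and $q_k$ has an inverse $R:Q_k^*\to Q_k$, whose norm with respect to $\|\cdot\|_\kappa$ is $1/\gamma_\kappa$.

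Let $P:Q_k\to L^2(B_\ell)$ be the restriction and $P^t$ its transpose. Hardy's inequality gives $\|P\|\le2\ell$. If $f,f'\in L^2(B_\ell)$ have norm one, then $\|G_kf\|_\cX\le C$ and $\|G_kf\|_{L^\infty}\le C\ell^{1/2}$. Applying \eqref{eq:BP} to the pair with $\varphi_k=G_kf$, we get
\[
\int f'\,PRP^tf=\int f'G_kf-\sigma(G_kf')=O\big(\ell+\eps(V_\ell)\big).
\]
Hence $\|PRP^t\|\to0$. Put $Y=M\ell^{-2}P^tP$. By \ref{S3}, the form $q_k+Y$ has an inverse $\tilde R$ of norm at most $2$. The identity $R=\tilde R+\tilde RY\tilde R+\tilde RYRY\tilde R$ now yields
\[
\ell^2/\gamma_\kappa(V_\ell)\le C\big(\ell^2+\|PRP^t\|\big)\to0. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}

We have to show that $\tau_\ell(V)\le C\ell^{1/2}$. We first do this for Hamiltonians bounded below by $-1/2$, using positivity, and then rescale. In this section constants depend only on $M$, and $[u](\rho)$ is the mean of $u$ over the sphere $|x|=\rho$.

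\begin{lemma}\label{lem:ode}
Let $\rho_0\ge0$, and let $0\le u\in H^1$ satisfy $(-\Delta+1+M\rho_0|x|^{-3})u\ge0$ for $|x|>\rho_0$. Then $\rho\,[u](\rho)\le\ee^M\|u\|$ for $\rho>\rho_0$.
\end{lemma}

\begin{proof}
With $U=M\rho_0\rho^{-3}$, the function $y=\rho[u]\ge0$ satisfies $y''\le(1+U)y$. Since $\int_{\rho_0}^\infty\rho\,U\le M$, iteration of
\[
\chi(\rho)=1+\frac12\int_\rho^\infty\big(1-\ee^{-2(s-\rho)}\big)U(s)\chi(s)\,ds
\]
gives a solution $j=\ee^{-\rho}\chi$ of $j''=(1+U)j$ with $1\le\chi\le\ee^M$. The Wronskian $j^2(y/j)'$ is non-increasing. If it became negative, $y/j$ would tend to $-\infty$. So $y/j$ is non-decreasing, and $y(s)\ge\ee^{-M}\ee^{-(s-\rho)}y(\rho)$ for $s\ge\rho$. Now square, integrate over $s$, and use $4\pi\int y^2\le\|u\|^2$.
\end{proof}

We also need the weak Harnack inequality \cite[Theorem 8.18]{GT}. If $0\le u\in H^1$ and $(-\Delta+(1+M)r^{-2})u\ge0$ in the ball $B_{4r}(x)$, then
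\begin{equation}\label{eq:harnack}
\|u\|_{B_{2r}(x)}\le Cr^{3/2}\essinf_{B_r(x)}u .
\end{equation}

\begin{lemma}\label{lem:shape}
Let $\ell\le1/4$ and $H_V\ge-1/2$. Assume that $-\Delta-V^-\ge-1/2$, or {\rm(b)}, or {\rm(c)}. Then $\|u\|_{B_{4\ell}}\le C\ell^{1/2}\|(H_V+1)u\|$ for all $u\in D(H_V)$.
\end{lemma}

\begin{proof}
Let $u=R_V(i)f$ with $\|f\|=1$, so that $\|u\|\le2$. If $f\ge0$, testing the equation with $u^-$ shows that $u\ge0$. Hence $|R_V(i)f|\le R_V(i)|f|$.

\emph{The case $-\Delta-V^-\ge-1/2$.} We may take $f\ge0$. Let $u'=R_{-V^-}(i)f\ge0$. Testing the difference of the two equations with $(u-u')^+$ gives $u\le u'$. Moreover $(-\Delta+1)u'\ge0$ on $\R^3$. By \eqref{eq:harnack} and Lemma~\ref{lem:ode},
\[
\|u'\|_{B_{4\ell}}\le C\ell^{3/2}[u'](\ell)\le C\ell^{1/2}.
\]

\emph{Case} (b). The resolvent commutes with rotations, so we treat radial functions and their orthogonal complement separately. For $u$ in the complement, let $\tilde u(x)=[|u|^2](|x|)^{1/2}$. The angular kinetic energy gives
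\[
2\ge q_i(u,\bar u)\ge q_i(\tilde u,\tilde u)+2\int\frac{|u|^2}{|x|^2}\ge2\int\frac{|u|^2}{|x|^2},
\]
and so $\|u\|_{B_{4\ell}}\le4\ell$.

For radial $f\ge0$, Lemma~\ref{lem:ode} gives $u(x)\le C/|x|$ outside $B_{r_0}$. If $r_0>0$, let $u_0\le C/r_0$ be the value of $u$ at radius $r_0$, and put $\phi=(u-G_if-u_0)^+1_{B_{r_0}}$. Then $\phi\in H^1$ and $0\le\phi\le u$, so $\phi\in Q_i$ and
\[
h_i(\phi,\phi)\le h_i(u-G_if,\phi)=-\int Vu\phi\le0 .
\]
Thus $\phi=0$. Since $G_if$ is bounded, $u(x)\le C+C/|x|$ everywhere, which gives the claim.

\emph{Case} (c). Take $f\ge0$ and $L=3+16M$. For $0<s\le1$ we split the complement of $D$ into $\{|x|>L\ell\}$ and
\[
\Sigma=\{0<\dist(x,D)<s\ell\},\qquad \Omega=\{|x|\le L\ell,\ \dist(x,D)\ge s\ell\}.
\]
For $|x|>L\ell$ we have $V^-\le1/(16|x|^2)$. By Hardy's inequality, this region contributes at most $\frac14\|\nabla u\|^2$ to $\int V^-u^2$. By convexity (Steiner's formula), $|\Sigma|\le Cs\ell^3$. By the inequalities of H\"older and Sobolev, $\Sigma$ therefore contributes at most $Cs^{2/3}\|\nabla u\|^2$. Fix $s$ so that $Cs^{2/3}\le1/4$. The equation for $u$ then gives
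\begin{equation}\label{eq:energy}
\tfrac12\|\nabla u\|^2\le2+M\ell^{-2}\|u\|_\Omega^2 .
\end{equation}

Let $r=s\ell/4$ and $I(x)=\essinf_{B_r(x)}u$. The bound \eqref{eq:harnack} applies at every $x\in\Omega$, and gives $I(x')\le CI(x)$ for $|x-x'|\le r$. Any two points of $\Omega$ are joined within $\Omega$ by a path of length at most $C\ell$: move straight away from the nearest point of $D$ until $|x|=L\ell$, and continue along that sphere. Hence
\[
\sup_\Omega I\le C\inf_\Omega I\le C[u](L\ell)\le C/\ell,
\]
by Lemma~\ref{lem:ode} with $\rho_0=\ell$. Covering $\Omega$ by a bounded number of balls and using \eqref{eq:harnack} again, we get $\|u\|_\Omega\le C\ell^{1/2}$. By \eqref{eq:energy} and Hardy's inequality, $\|u\|_{B_{4\ell}}\le8\ell\|\nabla u\|\le C\ell^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $\Lambda\ge4$, $\nu=1/(2\Lambda^2)$ and $r=\Lambda\ell$. The constants $C$ below do not depend on $\Lambda$. Write $\tau=\tau_\ell(V)$. If $r>1$, then trivially $\tau\le(\Lambda\ell)^{1/2}$, so assume $r\le1$. The potential $r^2V(r\,\cdot)$ satisfies the hypotheses of Lemma~\ref{lem:shape} with $1/\Lambda$ in place of $\ell$. Scaling back, we have
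\begin{equation}\label{eq:scaled}
\|u\|_{B_{4\ell}}\le C\Lambda^{-1/2}\|(r^2H_V+1)u\|,\qquad u\in D(H_V).
\end{equation}
Let $\|u\|^2+\|H_Vu\|^2\le1$. Then $\eta_ru\in D(H_V)$. The product rule and Lemma~\ref{lem:cacc}, with radius $r/2$, give
\[
\|(r^2H_V+1)\eta_ru\|\le C\big(r^2+\|u\|_{B_{2r}}+r\|\nabla u\|_{\{|x|>r\}}\big)\le C\big(r+\|u\|_{B_{2r}}\big).
\]
By Theorem~\ref{thm:iff} with $a=a(V)$ and \eqref{eq:point},
\[
\|u\|_{B_{2r}}\le\|1_{B_{2r}}R_V(k_0)\|\le C(\tau+r^{1/2}).
\]
Applying \eqref{eq:scaled} to $\eta_ru$ and taking the supremum over $u$, we arrive at
\[
\tau\le C\Lambda^{-1/2}\tau+C\ell^{1/2}.
\]
We fix $\Lambda$ so large that $C\Lambda^{-1/2}\le1/2$. Then $\tau\le2C\ell^{1/2}$, and both claims follow from Theorem~\ref{thm:iff}.
\end{proof}

\section{Proof of Consequences~\ref{cor:BHS} and \ref{cor:sharp} and of Proposition~\ref{prop:example}}\label{sec:cor}

\begin{proof}[Proof of Consequence~\ref{cor:BHS}]
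We drop the index $n$. The operator in the statement has the same non-zero spectrum as the self-adjoint operator $|p|^{-1}V|p|^{-1}$. Hence $q_0(u,\cdot)$ has norm at least $e\|\nabla u\|$ as a functional on $\dot H^1$. If $J^*Ju=\lambda u$ with $\lambda>0$ and $\kappa=0$, then $q_0(u,\phi)=(\lambda^{-1}-1)\int V^-u\phi$. It follows that $e\le A|\lambda^{-1}-1|$. Since $e\le1$, this gives $\gamma_0\ge e/(2A)$.

The kernel of $\ee^{-t(-\Delta+V^+)}$ lies between $0$ and that of $\ee^{t\Delta}$. Integrating against $1-\ee^{-\kappa^2t}$, and using $g_0-g_{i\kappa}\le\kappa/4\pi$, we find
\[
0\le(K_0-K_\kappa)(x,y)\le\frac\kappa{4\pi}V^-(x)^{1/2}V^-(y)^{1/2}.
\]
Thus $\|K_0-K_\kappa\|\le\kappa Ae/4\pi$, and $\gamma_\kappa\ge e/(4A)$ for $\kappa=\pi/A^2$. Finally, for $V\ne0$, \ref{S1} holds with $\ell^3=\int|V||x|^2$, and $\ell^2=o(e)$. The second bound in \eqref{eq:gap} therefore tends to zero.
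\end{proof}

\begin{proof}[Proof of Consequence~\ref{cor:sharp}]
By \eqref{eq:two-sided}, it suffices to prove that $E=\|R_V(k)-R^a(k)\|\ge c\,\ell^{1/2}$ for small $\ell$. We may assume $E\le\ell^{1/2}$. Let $f=\overline{g_k}/\|g_k\|$ and $u=R_V(k)f$. Since $a\ne0$, we have $R^a(k)f=b/|x|+O(1)$ with $b\ne0$. In particular $\|u\|_{B_\ell}\le C\ell^{1/2}$. The equation for $u$ and \ref{S3} then give $\|\nabla u\|\le C\ell^{-1/2}$. By Hardy's inequality, $\|u\|_{B_{t\ell}}\le Ct\ell^{1/2}$ for $0<t<1$. Hence
\[
E\ge\|R^a(k)f\|_{B_{t\ell}}-\|u\|_{B_{t\ell}}\ge\big(|b|\,t^{1/2}-Ct\big)\ell^{1/2},
\]
and it remains to choose $t$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We couple an $s$-wave resonance to a $p$-wave eigenfunction of energy zero. Let $9/4<b<25/4$ and $r_0=\ee^{-L}$ with $L>0$. Put $W=\infty$ for $|x|\le r_0$, $W=-b/|x|^2$ for $r_0<|x|<1$, and $W=0$ elsewhere. By Hardy's inequality, the kernel $\cN\subset Q_0$ of $q_0$ has no component of angular momentum $j\ge2$. For $j=0,1$, the radial solution in the shell is $\rho^{-1/2}\sin(\omega_j\ln(\rho/r_0))$, with $\omega_j=(b-(j+\frac12)^2)^{1/2}$. It matches a multiple of $\rho^{-j-1}$ at $\rho=1$ if and only if
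\[
\Theta_j:=\omega_jL+\arctan\frac{\omega_j}{j+1/2}\in\pi\mathbb Z .
\]
Define $L=L(b)$ by $\Theta_1=\pi$. Then $\Theta_0$ is continuous in $b$ and tends to infinity as $b\downarrow9/4$, so we can fix $b$ with $\Theta_0\in\pi\mathbb Z$. Now $\cN$ is spanned by a real radial function $s$ and three real functions $t_j=x_jt(|x|)$. For $|x|>1$ they are non-zero multiples of $1/|x|$ and $x_j/|x|^3$.

Let $U=(st_3+x_1^2-x_2^2)1_{\{r_0<|x|<1\}}$. By reflection and permutation symmetry, the matrix of $\int U\phi\phi'$ in the basis $s,t_3,t_1,t_2$ is
\[
\mathcal U=\begin{pmatrix}0&b_1\\ b_1&0\end{pmatrix}\oplus\begin{pmatrix}b_2&0\\0&-b_2\end{pmatrix},\qquad b_1,b_2>0 .
\]
For small $\ell$ we set
\[
\mu=\ell^{3/2},\qquad W_\mu=W+\mu U,\qquad V_\ell=\ell^{-2}W_\mu(\cdot/\ell).
\]
This family satisfies \ref{S1}, \ref{S3} and (c), and $W_\mu^+=W^+$.

The form $q_0$ of $W$ is invertible on $\cN^\perp$, and $\mathcal U$ is invertible. By the Schur complement formula, the inverse of the form of $W_\mu$ equals $\mu^{-1}\mathcal U^{-1}$, acting in $\cN$, up to an operator of norm $O(1)$. Hence $\gamma_0(V_\ell)=\gamma_0(W_\mu)\ge c\mu$. The functional $L_1(\phi)=\int\nabla\eta\cdot\nabla\phi$ from \eqref{eq:y} vanishes on the $t_j$, and the $(s,s)$ entry of $\mathcal U^{-1}$ is zero. Thus \eqref{eq:T} gives $a(W_\mu)=O(1)$, that is, $a(V_\ell)=O(\ell)$.

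It remains to find a trapped state. Since $L_1(s)\ne0$, there is a constant $z_\infty$ such that $\phi\mapsto z_\infty L_1(\phi)-\int Ut_3\phi$ vanishes on $\cN$. By the Fredholm alternative, this functional equals $q_0(z',\cdot)$ for some $z'\in Q_0$. The function $z=z'+z_\infty(1-\eta)$ vanishes on the core and solves $(-\Delta+W)z=-Ut_3$ outside it. It is harmonic for $|x|>1$, so $z=O(1)$ and $\nabla z=O(|x|^{-2})$ at infinity. Outside the core,
\[
(-\Delta+W_\mu)(t_3+\mu z)=\mu^2Uz .
\]
Put $u=\eta_{1/\ell}(t_3+\mu z)\in D(H_{W_\mu})$. For $1/\ell<|x|<2/\ell$, the function $t_3+\mu z$ is $O(\ell^{3/2})$ and its gradient is $O(\ell^{5/2})$. Therefore
\[
\|u\|\le C,\qquad \|H_{W_\mu}u\|\le C\ell^2,\qquad \|u\|_{B_1}\ge c>0 .
\]
After rescaling, this says that $\tau_\ell(V_\ell)$ is bounded away from zero. By Theorem~\ref{thm:iff}, no subsequence converges to a point interaction.
\end{proof}

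\end{document}
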